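\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\calclayout

\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title[Small data asymptotics for Ablowitz--Ladik]{A short proof of the small data asymptotics for the Ablowitz--Ladik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Stewart's theorem on small solutions of the Ablowitz--Ladik equation with data in a weighted $\ell^2$ space. The theorem describes decay for $|n|>2t$, modified scattering for $|n|<2t$, and self-similar mKdV behavior near $|n|=2t$. Our starting point is that the discrete Painlev\'e II expression, evaluated on any solution, solves the linearized equation. This reduces the weighted estimate to Gr\"onwall's inequality, and it produces the self-similar profile as a limit. Both error terms are improved.
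\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Ablowitz--Ladik equation \cite{AL} is an integrable lattice version of the cubic Schr\"odinger equation. After the factor $e^{-2it}$ is removed, its defocusing form reads
\begin{equation}\label{eq:AL}
 i\partial_t u_n+\Psi u_n=|u_n|^2\Psi u_n,\qquad \Psi u_n=u_{n+1}+u_{n-1},\qquad n\in\bbZ .
\end{equation}
Linear waves of frequency $\xi$ travel with velocity $2\sin\xi$. At $\xi=\pm\frac\pi2$ the dispersion degenerates, so solutions have two fronts $n=\pm2t$ of width $t^{1/3}$ and height $t^{-1/3}$. Formally, the fronts obey the complex mKdV equation
\begin{equation}\label{eq:mkdv}
 \partial_tS+\tfrac13\partial_x^3S=2|S|^2\partial_xS .
\end{equation}

The long-time behavior of \eqref{eq:AL} has been studied in two ways. The first is steepest descent for a Riemann--Hilbert problem. Yamane \cite{Y1,Y2} treated strongly localized data. Chen, Fan and He \cite{CFH} treated weighted $\ell^2$ data away from the fronts, and Chen, Fan and Wang \cite{CFW} treated the focusing equation, including the fronts. This method allows large data and expresses the answer through the reflection coefficient, which we do not attempt.

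The second is due to Stewart \cite{S}, who built on his work on complex mKdV \cite{S2} and obtained asymptotics in all regions for small weighted $\ell^2$ data. He subtracts from $u$ a modulated, frequency-truncated self-similar solution of \eqref{eq:mkdv}, and controls the remainder by the method of space-time resonances. The weighted estimate for this remainder takes up most of his paper.

For the real mKdV equation a much shorter route to the weighted estimate is known. The scaling symmetry gives a nonlinear correction of the weighted quantity that satisfies a good energy estimate. This idea goes back to Hayashi and Naumkin \cite{HN}, and it is central in the work of Harrop-Griffiths \cite{HG} and of Germain, Pusateri and Rousset \cite{GPR}. A lattice has no scaling symmetry. We show that a different symmetry of \eqref{eq:AL} does the same job.

\subsection{Main result}

We prescribe data at $t=1$ and write $\hat u(\xi)=(2\pi)^{-1/2}\sum_nu_ne^{-in\xi}$.

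\begin{thm}\label{thm:main}
There are $\epsilon_0,C>0$ with the following property. If $\|\jb nu_n(1)\|_{\ell^2}\le\epsilon<\epsilon_0$, then the solution of \eqref{eq:AL} exists for all $t\ge1$ and behaves as follows.

\emph{(i) Decay.} For $|n|>2t$,
\begin{equation}\label{eq:decay}
 |u_n(t)|\lesssim\epsilon t^{-1/3}\Bigl(\frac{t^{1/3}}{|n|-2t}\Bigr)^{3/4}.
\end{equation}

\emph{(ii) Modified scattering.} There is a function $f_\infty$, independent of $t$, with $|f_\infty|\lesssim\epsilon$, such that for $|n|<2t$
\begin{equation}\label{eq:osc}
\begin{split}
 u_n(t)={}&\sum_{r=1}^2\frac{e^{in\xi_r}}{\sqrt[4]{4t^2-n^2}}
 \exp\biggl(i(-1)^r\Bigl(\sqrt{4t^2-n^2}-\frac\pi4-\int_1^t\frac{|\hat u(\xi_r,s)|^2}{s}\,ds\Bigr)\biggr)f_\infty(\xi_r)\\
 &+O\bigl(\epsilon t^{-1/3}|t^{1/3}\cos\xi_r|^{-3/4}\bigr).
\end{split}
\end{equation}
Here $\sin\xi_r=n/2t$ and $\sgn\cos\xi_r=(-1)^r$.

\emph{(iii) Self-similarity.} There are smooth self-similar solutions $S^\pm(x,t)=|t|^{-1/3}V^\pm(x/t^{1/3})$ of \eqref{eq:mkdv} on $\pm t>0$, with $|V^\pm(y)|\lesssim\epsilon\jb y^{-1/4}$, such that for every $R\ge1$ and $|n\mp2t|\le Rt^{1/3}$
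\begin{equation}\label{eq:ss}
 u_n(t)=(\pm i)^nS^\pm(n\mp2t,\pm t)+O_R\bigl(\epsilon t^{-1/2+C\epsilon^2}\bigr).
\end{equation}
\end{thm}

\begin{rmk}
This is \cite[Theorem 1]{S} with smaller errors. There, the exponent $-3/4$ in \eqref{eq:osc} is $-5/9$, and the error in \eqref{eq:ss} is $O(\epsilon t^{-2/5})$. The hypothesis in \cite{S} is placed on $e^{i\Psi}u(1)$, which is equivalent up to a constant.

We have also corrected misprints in the displayed leading terms of \cite[Theorem 1]{S}. The factors $e^{in\xi_r}$ and $(\pm i)^n$, which occur already for the linear flow, are omitted there, as is the coefficient $2$ in \eqref{eq:mkdv}. (The last two do appear in \cite[Section 1.1]{S}.) The integral in the phase is printed there with coefficient $i/4$; the coefficient in \eqref{eq:osc} is derived in Section \ref{sec:packet}. Some signs also differ, and our Fourier transform uses the opposite sign convention.
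\end{rmk}

\subsection{Idea of the proof}

As in \cite{S}, we study the profile $f=e^{-it\Psi}u$ and aim for the bounds $\|\hat f\|_{L^\infty}\lesssim\epsilon$ and $\|nf\|_{\ell^2}\lesssim\epsilon t^{1/6}$. By stationary phase, they imply $|u_n\Psi u_n|\lesssim\epsilon^2t^{-1}$.

\subsubsection{Step 1: The weighted estimate}

For every solution $u$, the sequence
\begin{equation}\label{eq:z}
 z_n=inu_n-t(1-|u_n|^2)(u_{n+1}-u_{n-1})
\end{equation}
solves the linearized equation. Its $\ell^2$ norm therefore grows at most like $t^{C\epsilon^2}$. Since $z$ differs from $ie^{it\Psi}(nf)$ by an explicit cubic term, the bound for $nf$ follows.

The algebra behind this is classical. Time-dependent symmetries of the Ablowitz--Ladik hierarchy are studied in \cite{ZNBC,ZC}, and $z=0$ is a form of the discrete Painlev\'e II equation \cite{PS,NP}. We are not aware of an earlier use of $z$ as a vector field for the long-time problem.

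\subsubsection{Step 2: The fronts}

Because $z$ is small, averages of $u$ across a front have an integrable time derivative. This bounds $\hat f$ near $\pm\frac\pi2$. The argument is modeled on the one in \cite{HG} for real mKdV. For complex solutions there is an extra term, which involves the current across the front, and we find that $z$ controls this current too.

\subsubsection{Step 3: The other frequencies}

Away from $\pm\frac\pi2$ we test $u$ against a wave packet, following Ifrim and Tataru \cite{IT,IT2} and \cite{HG}. Near a ray, $u$ is a sum of two waves, and we simply multiply out the nonlinearity. One term rotates the phase, and the others oscillate in time.

\subsubsection{Step 4: The self-similar limit}

After rescaling, the smallness of $z$ says that $u$ nearly solves the Painlev\'e II equation at each fixed time. A solution of a second order ODE is determined by two averages, and the averages converge by Step 2.

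\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:lin} proves the linear estimates. Section \ref{sec:boot} reduces Theorem \ref{thm:main} to estimates for the profile. Steps 1--4 are carried out in Sections \ref{sec:weight}--\ref{sec:ss}. No result from the papers cited above is used in the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

We write $\bbT=\bbR/2\pi\bbZ$ and $\jb x=(1+x^2)^{1/2}$. A dot denotes $\partial_t$, and products of sequences are taken pointwise. We set
\[
 Dv_n=v_{n+1}-v_{n-1},\qquad \rho=1-|u|^2,\qquad F=|u|^2\Psi u,\qquad \tau=t^{-1/3}.
\]
The operator $\Psi$ is symmetric with symbol $2\cos\xi$, and $D$ is antisymmetric with symbol $2i\sin\xi$. The profile $f=e^{-it\Psi}u$ satisfies
\begin{equation}\label{eq:profile}
 \hat f=e^{-2it\cos\xi}\hat u,\qquad i\partial_t\hat f=e^{-2it\cos\xi}\hat F,\qquad e^{it\Psi}(nf)=nu+itDu .
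\end{equation}
We measure it in the norm
\[
 \|f\|_{X_t}=\|\hat f\|_{L^\infty}+t^{-1/6}\|nf\|_{\ell^2},\qquad\text{where }\ \|nf\|_{\ell^2}=\|\partial_\xi\hat f\|_{L^2}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:holder}
 |\hat f(\xi)-\hat f(\eta)|\le\|nf\|_{\ell^2}|\xi-\eta|^{1/2}.
\end{equation}

To a frequency $\xi$ with $c=\cos\xi\ne0$ we attach the scales
\[
 \lambda=t^{1/3}|c|,\qquad h=(t|c|)^{-1/2}.
\]
They satisfy
\begin{equation}\label{eq:scales}
 h=|c|\lambda^{-3/2}=\tau\lambda^{-1/2},\qquad th^3=\lambda^{-3/2},\qquad t^{1/6}h^{1/2}=\lambda^{-1/4}.
\end{equation}
Finally, we fix an even function $\beta\in C_c^\infty(-1,1)$ with $\beta\ge0$ and $\int\beta=1$.

\subsection{Global existence and symmetries}

Picard iteration gives a local solution that is $C^1$ in time with values in $\jb n^{-1}\ell^2$. Equation \eqref{eq:AL} reads $\dot u=i\rho\Psi u$, so
\begin{equation}\label{eq:rho}
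 \dot\rho=2\rho\Im(\bar u\Psi u).
\end{equation}
Thus $\rho$ stays positive, and $\sum\log\rho_n$ is conserved because $\sum\bar u\Psi u$ is real. Consequently
\begin{equation}\label{eq:mass}
 \|u\|_{\ell^2}^2\le-\sum\log\rho_n\le2\epsilon^2,\qquad \tfrac12\le\rho\le1 .
\end{equation}
Now $\|\jb n\dot u\|_{\ell^2}\lesssim\|\jb nu\|_{\ell^2}$, so the solution is global and $\|f(t)\|_{X_t}$ is continuous in $t$.

The maps
\begin{equation}\label{eq:sym}
 u_n\mapsto u_{-n},\qquad u_n\mapsto(-1)^n\bar u_n
\end{equation}
preserve \eqref{eq:AL} and all our norms. They replace $\hat f(\xi)$ by $\hat f(-\xi)$ and by $\overline{\hat f(\pi-\xi)}$, respectively.

\section{Linear estimates}\label{sec:lin}

Let $d_n=\tau(|n|-2t)$ be the rescaled distance to the fronts.

\begin{lemma}\label{lem:lin}
Let $t\ge1$, $u=e^{it\Psi}f$ and $N=\|f\|_{X_t}$.

\emph{(a)} If $d_n\ge-2$, then $|u_n|\lesssim N\tau\jb{d_n}^{-3/4}$ and $|\Psi u_n|\lesssim N\tau^2\jb{d_n}^{-1/4}$.

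\emph{(b)} Suppose that $n=2t\sin\xi$ with $|\xi|<\frac\pi2$ and $\lambda\ge1$. Put $\theta=n\xi+2tc-\frac\pi4$. Then
\begin{align*}
 u_n&=\frac h{\sqrt2}\Bigl(e^{i\theta}\hat f(\xi)+(-1)^ne^{-i\theta}\hat f(\pi-\xi)+O(N\lambda^{-1/4})\Bigr),\\
 \Psi u_n&=2c\,\frac h{\sqrt2}\Bigl(e^{i\theta}\hat f(\xi)-(-1)^ne^{-i\theta}\hat f(\pi-\xi)+O(N\lambda^{-1/4})\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $g=\hat f$ and $\Phi(\eta)=n\eta+2t\cos\eta$. Then
\[
 \Psi^ku_n=\frac1{\sqrt{2\pi}}\int_\bbT e^{i\Phi}(2\cos\eta)^kg\,d\eta,\qquad k=0,1 .
\]
If $G/\Phi'$ is absolutely continuous on an arc $J$, integration by parts gives
\begin{equation}\label{eq:ibp}
 \Bigl|\int_Je^{i\Phi}G\Bigr|\le2\sup_J|G/\Phi'|+\int_J|(G/\Phi')'| .
\end{equation}

(a) By reflection we may assume $n\ge0$. Let $s\in[0,\pi]$ be the distance from $\eta$ to $\frac\pi2$, and let $r=\tau\jb{d_n}^{1/2}$. Then $|\cos\eta|\le s$, $|\Phi''|\le2ts$, and
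\[
 \Phi'=n-2t\cos s\ge t\bigl(\tau^2d_n+\tfrac25s^2\bigr).
\]
Take $J=\bbT$ if $d_n\ge1$, and $J=\{s\ge3\tau\}$ otherwise. On $J$ we have $\Phi'\gtrsim t(r+s)^2$. Hence $(\cos\eta)^k/\Phi'$ is $O(t^{-1}(r+s)^{k-2})$, and its derivative is $O(t^{-1}(r+s)^{k-3})$. By \eqref{eq:ibp} and $r\ge\tau$, the integral over $J$ is at most a constant times
\[
 t^{-1}r^{k-2}\|g\|_{L^\infty}+t^{-1}r^{k-3/2}\|g'\|_{L^2}\lesssim Nt^{-5/6}r^{k-3/2}=N\tau^{k+1}\jb{d_n}^{k/2-3/4}.
\]
If $J\neq\bbT$, then $\jb{d_n}\sim1$, and the rest of the circle contributes $O(N\tau^{k+1})$.

(b) Let $I=[-\frac\pi2,\frac\pi2]$. Since $\Phi(\pi-\eta)=n\pi-\Phi(\eta)$, the substitution $\eta\mapsto\pi-\eta$ and complex conjugation reduce the integral over $\bbT\setminus I$ to one over $I$. It therefore suffices to prove
\begin{equation}\label{eq:half}
 \int_Ie^{i\Phi}g=\sqrt\pi\,he^{i\theta}g(\xi)+O(Nh\lambda^{-1/4}),\qquad
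 \int_Ie^{i\Phi}(\cos\eta-c)g=O(Nch\lambda^{-1}).
\end{equation}
Now let $s=|\eta-\xi|$. On $I$ we have
\[
 \Phi'=-4t\cos\tfrac{\eta+\xi}2\sin\tfrac{\eta-\xi}2,\qquad \cos\tfrac{\eta+\xi}2\ge\tfrac12(c+\cos\eta),\qquad|\Phi''|=2t\cos\eta .
\]
Hence $|1/\Phi'|\lesssim h^2/s$ and $|(1/\Phi')'|\lesssim h^2/s^2$.

First consider $G=g-g(\xi)$, for which $|G|\le s^{1/2}\|g'\|_{L^2}$. We bound the integral directly on $s\le h$, and by \eqref{eq:ibp} on $s\ge h$. This gives
\[
 \Bigl|\int_Ie^{i\Phi}G\Bigr|\lesssim h^{3/2}\|g'\|_{L^2}\le Nh\lambda^{-1/4}.
\]
Next consider $G=1$, and let $r=h\lambda^{1/4}$. Since $r\le c$, the interval $s\le r$ lies in $I$. On it, $\Phi=\Phi(\xi)-s^2/h^2+O(ts^3)$. Using \eqref{eq:ibp} on $s\ge r$, and then the Fresnel integral, we get
\[
 \int_Ie^{i\Phi}=e^{i\Phi(\xi)}\int_{-r}^re^{-is^2/h^2}\,ds+O(tr^4+h^2/r)=\sqrt\pi\,he^{i\theta}+O(h\lambda^{-1/4}).
\]
This proves the first half of \eqref{eq:half}.

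For the second half, note that $(\cos\eta-c)/\Phi'=\frac1{2t}\tan\frac{\eta+\xi}2$. On $I$ this tangent is monotone and bounded by $2/c$. Its $L^2$ norm is $O(c^{-1/2})$, because $\tan^2\le\tan'$. So \eqref{eq:ibp} bounds the integral by a constant times
\[
 t^{-1}c^{-1}\|g\|_{L^\infty}+t^{-1}c^{-1/2}\|g'\|_{L^2}\lesssim Nch\lambda^{-1}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lin}
In the setting of Lemma \ref{lem:lin}, for all $n$,
\[
 |u_n|\lesssim N\tau\jb{d_n}^{-1/4},\qquad|\Psi u_n|\lesssim N\tau^2\jb{d_n}^{1/4}.
\]
In particular, $\|u\Psi u\|_{\ell^\infty}\lesssim N^2t^{-1}$ and $\|u\|_{\ell^6}^3\lesssim N^3t^{-5/6}$.
\end{cor}

\begin{proof}
If $d_n\ge-2$, use (a). Otherwise $n=2t\sin\xi$ with $\frac12|d_n|\le\lambda^2\le|d_n|$, and we use (b) and \eqref{eq:scales}. The $\ell^6$ bound follows from $\sum_n\jb{d_n}^{-3/2}\lesssim\tau^{-1}$.
\end{proof}

\section{Bootstrap and basic estimates}\label{sec:boot}

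\subsection{Reduction to profile estimates}

Set
\[
 \Theta(\xi,t)=\sgn(\cos\xi)\int_1^t\frac{|\hat u(\xi,s)|^2}s\,ds,\qquad y_n=\tau(n-2t).
\]

\begin{thm}\label{thm:prof}
Under the hypothesis of Theorem \ref{thm:main}, we have $\|f(t)\|_{X_t}\lesssim\epsilon$ for all $t\ge1$. There is a function $f_\infty=O(\epsilon)$ such that, when $\cos\xi\ne0$,
\begin{equation}\label{eq:fasym}
 \hat f(\xi,t)=e^{-i\Theta(\xi,t)}f_\infty(\xi)+O(\epsilon\lambda^{-1/4}).
\end{equation}
There is also a smooth function $V$ on $\bbR$ with
\begin{equation}\label{eq:PII}
 V''=yV+2|V|^2V,\qquad\Im(\bar VV')=0,\qquad|V(y)|\lesssim\epsilon\jb y^{-1/4},
\end{equation}
such that for $|y_n|\le R$
\begin{equation}\label{eq:Vasym}
 u_n(t)=i^n\tau V(y_n)+O_R(\epsilon t^{-1/2+C\epsilon^2}).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:prof}]
Part (i) follows from Lemma \ref{lem:lin}(a).

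For (ii) with $\lambda\ge1$, insert \eqref{eq:fasym} into Lemma \ref{lem:lin}(b). Here $\xi_2=\xi$, $\xi_1=\pi-\xi$, $2tc=\sqrt{4t^2-n^2}$ and $h\lambda^{-1/4}=\tau\lambda^{-3/4}$. If $\lambda<1$, then $u_n$ and the sum in \eqref{eq:osc} are both $O(\epsilon\tau\lambda^{-1/2})$, so the error term absorbs them.

For (iii), differentiate the equation in \eqref{eq:PII} and use $\bar VV'=V\bar V'$. This gives
\[
 V'''=V+yV'+6|V|^2V',
\]
which says that $S^+(x,t)=t^{-1/3}V(x/t^{1/3})$ solves \eqref{eq:mkdv}. So \eqref{eq:Vasym} is \eqref{eq:ss} with the upper sign. The same argument applied to $u_{-n}$ yields a solution $\tilde S$, and we take $S^-(x,t)=\tilde S(-x,-t)$. This again solves \eqref{eq:mkdv}.
\end{proof}

\subsection{The bootstrap argument}

Our bootstrap hypothesis is
\begin{equation}\label{eq:boot}
 \sup_{1\le t\le T}\|f(t)\|_{X_t}\le M,\qquad\text{where }\ \epsilon\le M\le\epsilon^{1/2}.
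\end{equation}
In particular $M^3\le\epsilon$. Implicit constants never depend on $\epsilon$, $M$ or $T$.

\begin{prop}\label{prop:boot}
Assume \eqref{eq:boot} with $\epsilon$ small. Then for $1\le t\le t'\le T$,
\begin{align}
 \|nf(t)\|_{\ell^2}&\lesssim\epsilon t^{1/6},\label{eq:A}\\
 |\hat f(\xi,t)|&\lesssim\epsilon&&\text{if }t^{1/3}|\cos\xi|\le2,\label{eq:B}\\
 \bigl|(e^{i\Theta}\hat f)(\xi,t')-(e^{i\Theta}\hat f)(\xi,t)\bigr|&\lesssim\epsilon|t^{1/3}\cos\xi|^{-1/4}&&\text{if }t^{1/3}|\cos\xi|\ge2.\label{eq:C}
\end{align}
\end{prop}

These estimates are proved in Sections \ref{sec:weight}, \ref{sec:front} and \ref{sec:packet}, respectively. Let us see that they close the bootstrap. If $t^{1/3}|\cos\xi|>2$, apply \eqref{eq:B} at the time $8|\cos\xi|^{-3}$, and \eqref{eq:C} from that time to $t$. It follows that $|\hat f(\xi,t)|\lesssim\epsilon$ for every $\xi$. Together with \eqref{eq:A}, this gives $\|f(t)\|_{X_t}\le C_0\epsilon$ on $[1,T]$, for an absolute constant $C_0\ge1$.

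Since $\|f(1)\|_{X_1}\lesssim\epsilon$, a continuity argument with $M=\epsilon^{1/2}$ now shows that \eqref{eq:boot} holds for all $T$ with $M=C_0\epsilon$. By \eqref{eq:C}, the limit $f_\infty=\lim_{t\to\infty}e^{i\Theta}\hat f$ exists for $\cos\xi\ne0$, and \eqref{eq:fasym} holds for $\lambda\ge2$. For $\lambda<2$ it is trivial. The remaining claims \eqref{eq:PII} and \eqref{eq:Vasym} are proved in Section \ref{sec:ss}.

From now on we assume \eqref{eq:boot} and $1\le t\le T$. Thus Lemma \ref{lem:lin} and Corollary \ref{cor:lin} apply with $N\le M$.

\section{The weighted \texorpdfstring{$\ell^2$}{l2} estimate}\label{sec:weight}

The linearization of $\dot u=i\rho\Psi u$ is $\mathcal Lv=0$, where $\mathcal L$ is the real-linear operator
\[
 \mathcal Lv=\dot v-i\rho\Psi v+2i\Re(\bar uv)\Psi u .
\]

\begin{lemma}\label{lem:z}
The sequence $z=inu-t\rho Du$ satisfies $\mathcal Lz=0$.
\end{lemma}

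\begin{proof}
Since $\Psi(nu)=n\Psi u+Du$ and $\Re(in|u|^2)=0$, we have $\mathcal L(inu)=\rho Du$. It remains to show that $\mathcal L(\rho Du)=0$. By \eqref{eq:rho},
\[
 \rho^{-1}\mathcal L(\rho Du)=\bigl[2\Im(\bar u\Psi u)Du+2i\Re(\bar uDu)\Psi u\bigr]+i\bigl[D(\rho\Psi u)-\Psi(\rho Du)\bigr].
\]
The first bracket equals $2iu\Re(\overline{\Psi u}\,Du)=2iuD(|u|^2)$. In the second, the terms containing $u_{n\pm2}$ cancel, which leaves $2uD\rho=-2uD(|u|^2)$. So the right side vanishes.
\end{proof}

Let $E=\sum|z_n|^2/\rho_n$. By \eqref{eq:mass}, $E\sim\|z\|_{\ell^2}^2$ and $E(1)\lesssim\epsilon^2$. Since $\Re\sum i\bar z\Psi z=0$, Lemma \ref{lem:z} and \eqref{eq:rho} give
\[
 \dot E=\sum\rho^{-1}\Bigl(4\Re(\bar uz)\Im(\bar z\Psi u)-2|z|^2\Im(\bar u\Psi u)\Bigr)\le6\|u\Psi u\|_{\ell^\infty}E\lesssim M^2t^{-1}E .
\]
By Gr\"onwall's inequality there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:zbound}
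 \|z\|_{\ell^2}\lesssim\epsilon t^\delta,\qquad\delta=C_1M^2 .
\end{equation}
For small $\epsilon$ we have $\delta\le\frac1{12}$. By \eqref{eq:profile}, $ie^{it\Psi}(nf)=z-t|u|^2Du$. Therefore
\[
 \|nf\|_{\ell^2}\le\|z\|_{\ell^2}+2t\|u\|_{\ell^6}^3\lesssim\epsilon t^\delta+M^3t^{1/6}\lesssim\epsilon t^{1/6},
\]
which is \eqref{eq:A}.

\section{Bounds at the degenerate frequencies}\label{sec:front}

By \eqref{eq:sym} it is enough to consider the frequency $\frac\pi2$, which corresponds to the front $n=2t$. We remove the oscillation there by setting $q_n=i^{-n}u_n$ and $\zeta_n=i^{-n-1}z_n$. Then $|Dq|=|\Psi u|$, and
\begin{equation}\label{eq:q}
 \dot q=-\rho Dq,\qquad\zeta=nq-t\rho\Psi q .
\end{equation}

\subsection{Pointwise bounds}

With $\Delta=\Psi-2$, the formula for $\zeta$ becomes
\begin{equation}\label{eq:dPII}
 \Delta q_n=\tau^2y_nq_n+|q_n|^2\Psi q_n-\tau^3\zeta_n .
\end{equation}
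We have $|d_n|\le|y_n|$ and $q_{n\pm1}-q_n=\frac12(\Delta q_n\pm Dq_n)$. So Corollary \ref{cor:lin}, \eqref{eq:zbound} and \eqref{eq:dPII} give
\begin{equation}\label{eq:qbounds}
 |q_n|\lesssim M\tau,\qquad|\Delta q_n|+|q_{n\pm1}-q_n|\lesssim M\tau^2\jb{y_n}.
\end{equation}

The current $j_n=\Im(\bar q_nq_{n+1})$ is much smaller than these bounds suggest. Indeed, \eqref{eq:q} shows that
\[
 \Im(\bar q_n\zeta_n)=-t\rho_n(j_n-j_{n-1}),
\]
and $j_n\to0$ as $n\to\infty$. Also $\sum_{m>n}|q_m|^2\lesssim M^2\tau\jb{y_n}$. To see this, use Lemma \ref{lem:lin}(a) for $m>2t$, and $|q_m|\lesssim M\tau$ for the remaining $O(\tau^{-1}\jb{y_n})$ sites. Summing from $+\infty$ and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:current}
 |j_n|\lesssim t^{-1}\sum_{m>n}|q_m||\zeta_m|\lesssim M\epsilon t^{\delta-7/6}\jb{y_n}^{1/2}.
\end{equation}

\subsection{Averages across the front}

\begin{lemma}\label{lem:avg}
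For $\chi\in\cS(\bbR)$, let $\Gamma_\chi(t)=\sum_nq_n(t)\chi(y_n)$. Then $|\dot\Gamma_\chi|\lesssim_\chi\epsilon t^{\delta-7/6}$.
\end{lemma}

\begin{proof}
We write $\chi$ and $\chi'$ for the sequences $\chi(y_n)$ and $\chi'(y_n)$, and we use $\sum\jb{y_n}^{-2}\lesssim\tau^{-1}$ freely. We have
\[
 \dot y_n=-\tfrac43\tau-\tfrac\tau{3t}n,\qquad nq=\zeta+t\Psi q-t|q|^2\Psi q .
\]
Summation by parts therefore gives the exact identity
\[
 \dot\Gamma_\chi=\sum q\Bigl(D\chi-\frac\tau3(4\chi'+\Psi\chi')\Bigr)-\frac\tau{3t}\sum\zeta\chi'+\sum|q|^2\Bigl(\chi Dq+\frac\tau3\chi'\Psi q\Bigr).
\]
The bracket in the first sum is the error in Simpson's rule for $\int_{y_n-\tau}^{y_n+\tau}\chi'$, so it is $O(\tau^5\jb{y_n}^{-1})$. By Cauchy--Schwarz and \eqref{eq:mass}, the first sum is $O(\epsilon\tau^{9/2})=O(\epsilon t^{-3/2})$. By Cauchy--Schwarz and \eqref{eq:zbound}, the second term is $O(\epsilon t^{\delta-7/6})$.

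For the third sum, Taylor's theorem and \eqref{eq:qbounds} give
\begin{align*}
 \tau\chi'\Psi q&=qD\chi+O(M\tau^3\jb{y_n}^{-2}),\\
 D(|q|^2q)&=2|q|^2Dq+q^2\overline{Dq}+O(M^3\tau^5\jb{y_n}^2).
\end{align*}
Hence, up to errors of size $O(M^3\tau^4)=O(\epsilon t^{-4/3})$, the third sum equals
\[
 \sum\chi\Bigl(|q|^2Dq-\frac13D(|q|^2q)\Bigr),\qquad\text{and in turn}\qquad\frac{2i}3\sum\chi\,q\Im(\bar qDq).
\]
Since $\Im(\bar q_nDq_n)=j_n+j_{n-1}$, the last expression is $O(M^2\epsilon t^{\delta-7/6})$ by \eqref{eq:qbounds} and \eqref{eq:current}.
\end{proof}

To prove \eqref{eq:B}, take $\chi(y)=(2\pi)^{-1/2}\int\beta(s)e^{-isy}\,ds$. Since $|\Gamma_\chi(1)|\lesssim\epsilon$, Lemma \ref{lem:avg} gives $|\Gamma_\chi(t)|\lesssim\epsilon$. On the other hand,
\[
 \Gamma_\chi(t)=\int\beta(s)e^{2it(\tau s-\sin\tau s)}\hat f\bigl(\tfrac\pi2+\tau s,t\bigr)\,ds .
\]
By \eqref{eq:holder} and \eqref{eq:A}, $\hat f(\xi,t)=\hat f(\frac\pi2,t)+O(\epsilon)$ whenever $|\xi-\frac\pi2|\lesssim\tau$. The phase in the integral is at most $\frac13$ in absolute value, so
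\[
 \cos(\tfrac13)\,|\hat f(\tfrac\pi2,t)|\le|\Gamma_\chi(t)|+O(\epsilon)\lesssim\epsilon .
\]
This proves \eqref{eq:B}.

\section{The wave packet estimate}\label{sec:packet}

We now prove \eqref{eq:C}. By \eqref{eq:sym} we may assume $|\xi|<\frac\pi2$, so that $c>0$. We fix $\xi$ and consider times at which $\lambda\ge2$. Then $t^{-1}\le h\le\min(c,\tau)$.

\subsection{The wave packet}

Define
\[
 a(t)=\int\beta(s)\hat f(\xi+hs,t)\,ds,\qquad b(t)=\int\beta(s)\hat f(\pi-\xi-hs,t)\,ds .
\]
The second symmetry in \eqref{eq:sym} exchanges $a$ and $\bar b$. We have $|a|,|b|\le M$, and by \eqref{eq:holder}, \eqref{eq:scales} and \eqref{eq:A},
\begin{equation}\label{eq:ab}
 |a-\hat f(\xi,t)|+|b-\hat f(\pi-\xi,t)|\lesssim\epsilon\lambda^{-1/4}.
\end{equation}
In physical space,
\[
 a=\sum_nu_n\bar\psi_n,\qquad\psi_n=\frac1{\sqrt{2\pi}}\int\beta(s)e^{in(\xi+hs)+2it\cos(\xi+hs)}\,ds .
\]
Since $\dot h=-h/2t$, the time dependence of $h$ contributes $O(t^{-1}h^{1/2}\|\partial_\xi\hat f\|_{L^2})$ to $\dot a$, by Cauchy--Schwarz. So \eqref{eq:profile} and \eqref{eq:A} give
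\begin{equation}\label{eq:adot}
 i\dot a=\sum_nF_n\bar\psi_n+O(\epsilon t^{-1}\lambda^{-1/4}).
\end{equation}

To describe $\psi$, let
\[
 x_n=h(n-2t\sin\xi),\qquad e_n=\exp\Bigl(i\bigl(n\xi+2tc+\tfrac14(x_n^2-\pi)\bigr)\Bigr).
\]
Then $\psi_n=e_nW(x_n,t)$, where
\[
 W(x,t)=\frac{e^{-i(x^2-\pi)/4}}{\sqrt{2\pi}}\int\beta(s)e^{ixs+i\omega}\,ds,\qquad\omega=2t\bigl(\cos(\xi+hs)-c+hs\sin\xi\bigr).
\]
Both $\omega$ and $\partial_s\omega$ vanish at $s=0$. For $|s|\le1$ we have $|\partial_s^2\omega|\le2th^2(c+h)\le4$, and $|\partial_s^k\omega|\le2th^3\le2$ for $k\ge3$. Moreover $t\partial_t\omega=\omega-\frac12s\partial_s\omega$. It follows that $W$ and $t\partial_tW$ are bounded in $\cS(\bbR)$, uniformly in $t$ and $\xi$.

\subsection{The nonlinearity near a ray}

\begin{lemma}\label{lem:ray}
Let $A_n=ae_n$ and $B_n=(-1)^nb\bar e_n$. Then for all $n$,
\[
 tF-|a|^2u=\frac h{\sqrt2}\Bigl(A^2\bar B-\bar AB^2-(|a|^2+|b|^2)B\Bigr)+O\bigl(M^3h\lambda^{-1/4}\jb{x_n}^3\bigr).
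\]
\end{lemma}

\begin{proof}
By Corollary \ref{cor:lin}, each term is $O(M^3\tau)=O(M^3h\lambda^{1/2})$. This settles the case $|x_n|\ge\lambda^{1/4}$.

Suppose that $|x_n|\le\lambda^{1/4}$. Then $n/2t=\sin\xi+\frac c2hx_n$ and $h|x_n|\le c\lambda^{-5/4}\le c/2$. Since $\cos\eta\ge c/2$ for $|\eta-\xi|\le c/2$, we can write $n=2t\sin\eta$ with
\[
 |\eta-\xi|\le h|x_n|,\qquad\cos\eta=c\bigl(1+O(\lambda^{-5/4})\bigr),\qquad t^{1/3}\cos\eta\ge\lambda/2\ge1 .
\]
We apply Lemma \ref{lem:lin}(b) at the frequency $\eta$. Its phase is $\phi(n)-\frac\pi4$, where
\[
 \phi(p)=p\arcsin(p/2t)+\sqrt{4t^2-p^2}.
\]
Here $\phi'(p)=\arcsin(p/2t)$, and $\phi''(p)=\frac12h^2(1+O(\lambda^{-5/4}))$ for $p$ between $2t\sin\xi$ and $n$. Taylor expansion at $2t\sin\xi$ gives
\[
 \phi(n)=n\xi+2tc+\tfrac14x_n^2+O(\lambda^{-3/4}).
\]
Put $\mu=\lambda^{-1/4}\jb{x_n}^{1/2}\lesssim1$. By \eqref{eq:holder}, \eqref{eq:A} and \eqref{eq:ab}, $\hat f(\eta)=a+O(\epsilon\mu)$ and $\hat f(\pi-\eta)=b+O(\epsilon\mu)$. Therefore, at the site $n$,
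\[
 u=\frac h{\sqrt2}\bigl(A+B+O(M\mu)\bigr),\qquad\Psi u=2c\,\frac h{\sqrt2}\bigl(A-B+O(M\mu)\bigr).
\]
The lemma now follows from $tch^2=1$ and the identity
\[
 |A+B|^2(A-B)=|A|^2A-|B|^2B+A^2\bar B-\bar AB^2.\qedhere
\]
\end{proof}

\subsection{The asymptotic equation}

Multiply the formula in Lemma \ref{lem:ray} by $t^{-1}\bar\psi_n$ and sum in $n$. Since $h\sum\jb{x_n}^{-2}\lesssim1$, equation \eqref{eq:adot} becomes
\begin{equation}\label{eq:ode}
 i\dot a=t^{-1}|a|^2a+\sum_{k\in\{2,-2,-4\}}e^{2iktc}G_k+O(\epsilon t^{-1}\lambda^{-1/4}),
\end{equation}
where
\begin{gather*}
 G_k=\frac{p_kh}{\sqrt2\,t}\sum_n(-1)^{kn/2}e^{ikn\xi}\,W_k(x_n,t),\qquad W_k=e^{ik(x^2-\pi)/4}\,\overline W,\\
 p_2=a^2\bar b,\qquad p_{-2}=-(|a|^2+|b|^2)b,\qquad p_{-4}=-\bar ab^2 .
\end{gather*}
The functions $W_k$ and $t\partial_tW_k$ are bounded in $\cS(\bbR)$, so $|G_k|\lesssim M^3t^{-1}$. Then \eqref{eq:ode} gives $|\dot a|\lesssim\epsilon t^{-1}$, and by symmetry $|\dot b|\lesssim\epsilon t^{-1}$. Since $\dot x_n=-2h\sin\xi-x_n/2t$ and $t^{-1}\le h$, we conclude that $|\dot G_k|\lesssim M^3ht^{-1}$.

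We remove the oscillating terms by setting
\[
 \tilde a=a+\sum_k\frac{e^{2iktc}G_k}{2kc}.
\]
The correction is $O(M^3/(tc))=O(\epsilon\lambda^{-3})$, so $\tilde a=\hat f(\xi,t)+O(\epsilon\lambda^{-1/4})$ by \eqref{eq:ab}. The new terms $\dot G_k/c$ are $O(\epsilon t^{-1}\lambda^{-3/2})$ by \eqref{eq:scales}. As $|\hat f|=|\hat u|$, we arrive at
\[
 i\partial_t\tilde a=t^{-1}|\hat u(\xi,t)|^2\,\tilde a+O(\epsilon t^{-1}\lambda^{-1/4}).
\]
Equivalently, $\partial_t(e^{i\Theta}\tilde a)=O(\epsilon t^{-13/12}c^{-1/4})$. Integrating from $t$ to $t'$ gives \eqref{eq:C}. This completes the proof of Proposition \ref{prop:boot}.

\section{The self-similar dynamics}\label{sec:ss}

It remains to prove \eqref{eq:PII} and \eqref{eq:Vasym}. We may now take $T=\infty$ and $M=C_0\epsilon$, so that $\delta=C\epsilon^2$. Put $\nu=\nu(t)=\epsilon t^{\delta-1/6}$.

Let $Q(\cdot,t)$ be the piecewise linear function with $Q(y_n,t)=q_n/\tau$, and let $Q'$ be its right derivative in $y$. By \eqref{eq:qbounds}, $|Q|+|Q'|\lesssim_R\epsilon$ on $[-R,R]$. By \eqref{eq:dPII} and \eqref{eq:qbounds}, the jump of $Q'$ at a node $y_n\in[-R,R]$ is
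\[
 \tau^{-2}\Delta q_n=\tau\Bigl(\bigl(y_n+2|Q(y_n)|^2\bigr)Q(y_n)-\zeta_n+O_R(\epsilon\tau)\Bigr).
\]
We add up the jumps between $0$ and $y$. The terms $\zeta_n$ contribute $O_R(\tau^{1/2}\|\zeta\|_{\ell^2})=O_R(\nu)$. The main terms form a Riemann sum for a function of Lipschitz norm $O_R(\epsilon)$. Since $\epsilon\tau\le\nu$, we obtain
\begin{equation}\label{eq:Qint}
 Q'(y,t)=Q'(0,t)+\int_0^y\bigl(s+2|Q|^2\bigr)Q\,ds+O_R(\nu),\qquad|y|\le R .
\end{equation}
In the same way, $\int Q\chi\,dy=\Gamma_\chi+O_\chi(\nu)$ for $\chi\in C_c^\infty(\bbR)$.

Fix $t'\ge t$, and let $Z=Q(\cdot,t')-Q(\cdot,t)$ and $m=|Z(0)|+|Z'(0)|$. Lemma \ref{lem:avg} gives
\begin{equation}\label{eq:Zweak}
 \Bigl|\int Z\chi\,dy\Bigr|\lesssim_\chi\nu(t).
\end{equation}
By \eqref{eq:Qint},
\[
 |Z'(y)-Z'(0)|\lesssim_R\Bigl|\int_0^y|Z|\,ds\Bigr|+\nu(t),\qquad|y|\le R .
\]
Gr\"onwall's inequality then yields $|Z|+|Z'|\lesssim_Rm+\nu(t)$ on $[-R,R]$. Inserting this into the last display and integrating, we find
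\[
 |Z(y)-Z(0)-yZ'(0)|\lesssim y^2m+\nu(t),\qquad|y|\le1 .
\]
For $0<r<1$, test this against the even function $r^{-1}\beta(y/r)$ and the odd function $r^{-3}y\beta(y/r)$. With \eqref{eq:Zweak}, this gives
\[
 |Z(0)|\lesssim r^2m+C_r\nu(t),\qquad|Z'(0)|\lesssim rm+C_r\nu(t).
\]
Choosing $r$ to be a small absolute constant, we get $m\lesssim\nu(t)$.

Hence $Q$ and $Q'$ converge locally uniformly as $t\to\infty$. Passing to the limit in \eqref{eq:Qint} shows that $V=\lim Q$ is a smooth solution of $V''=yV+2|V|^2V$, and
\[
 \sup_{|y|\le R}\bigl(|Q-V|+|Q'-V'|\bigr)\lesssim_R\nu(t).
\]
Since $u_n=i^n\tau Q(y_n,t)$, this proves \eqref{eq:Vasym}. The bound for $|V|$ follows from Corollary \ref{cor:lin}, because $d_n=y_n$ for $n\ge0$. Finally, $\Im(\bar QQ')=tj_n$ on $[y_n,y_{n+1})$, and this tends to zero locally uniformly by \eqref{eq:current}. So $\Im(\bar VV')=0$. This proves \eqref{eq:PII} and completes the proofs of Theorems \ref{thm:prof} and \ref{thm:main}.\qed

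\end{document}
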